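# On the connection problem for the second Calogero–Painlevé system and Littlewood–Richardson coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second Calogero–Painlevé system describes $n$ Painlevé II particles with inverse-square interaction. For $n=3$, Its and Prokhorov constructed a solution with power-like behavior at both ends of the real line and asked whether it is unique. Wang and Xu recently showed that this solution and its $n$-particle analogues generate the Tracy–Widom distributions with $\beta=2n$. In this work we study the whole family of such connection problems. The asymptotic regimes are labelled by a partition $\lambda$ at $+\infty$ and by a pair of partitions $(\mu,\nu)$ at $-\infty$. For every $n$ and all non-resonant parameters, we identify the solutions joining two regimes with the points of an explicit intersection of three Schubert varieties. Counted with multiplicity, their number is the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$. The Tracy–Widom parameters are resonant, and for them we prove separately that the solution is unique.

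## 1. Introduction and Main Result

### 1.1. Calogero–Painlevé system

We consider Takasaki's system [Tak], with coupling $g^2=-\kappa^2\ne0$:
$$x_k''=2x_k^3+tx_k+\theta-2\kappa^2\sum_{j\ne k}\frac1{(x_k-x_j)^3},\qquad k=1,\dots,n. \tag{1.1}$$
By Bertola, Cafasso and Rubtsov [BCR], the $x_k$ are the eigenvalues of an $n\times n$ matrix $X(t)$ satisfying
$$X'=P,\qquad P'=2X^3+tX+\theta,\qquad \operatorname{rank}(\kappa-[X,P])=1. \tag{1.2}$$
Scalars stand for multiples of the identity. Pairs obeying the rank condition form, up to conjugation, the Calogero–Moser space $\mathcal C_n$. It is a smooth affine symplectic variety of dimension $2n$ [W].

A *solution* will mean a solution of (1.2) up to constant conjugation. Solutions are meromorphic in $t$ (Lemma 3.1), so their behavior at the two ends of the real line can be compared.

### 1.2. Tracy–Widom distributions and Calogero–Painlevé systems

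Rumanov [R] related the Tracy–Widom distribution $F_{2n}$ to (1.1) with
$$\kappa=\tfrac1n,\qquad\theta=\tfrac1n-\tfrac12. \tag{1.3}$$
For $n=3$, Its and Prokhorov [IP] used the Deift–Zhou method to construct a solution that satisfies, up to permutation,
$$\begin{aligned}x_k&=\big(ih_k/\sqrt n+o(1)\big)\,t^{-1/4},&& t\to+\infty,\\ x_k&=-\sqrt{|t|/2}+\big(ih_k/\sqrt n+o(1)\big)(2|t|)^{-1/4},&& t\to-\infty,\end{aligned}\tag{1.4}$$
where the $h_k$ are the zeros of the Hermite polynomial $H_n$. They also found a second solution, with $+\sqrt{|t|/2}$ in the second line. They left open the uniqueness of the first solution, its identification with $F_6$, and the asymptotics for other monodromy data.

The strongest subsequent results are those of Wang and Xu [WX], who also report on related work of Sheng, Xu and Zhao. For every $n\ge3$, Wang and Xu construct a solution with the behavior (1.4) and prove that it gives
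$$\log F_{2n}(-2^{-1/3}t)=\int_{-\infty}^t\Big(\operatorname{tr}\big(\tfrac12P^2-\tfrac12X^4-\tfrac s2X^2-\theta X+\tfrac12X\big)-\tfrac{n}{8}s^2\Big)ds. \tag{1.5}$$
They deduce both tails of $F_{2n}$, with constants. The tails for general $\beta$ are treated in [T1, T2]. The main theorems of [WX] concern solutions specified by chosen monodromy data. They do not assert that no other solution has the same asymptotics.

### 1.3. The setting of the asymptotic problem

Rescaling (1.2) at either end leads to the autonomous system $\hat X'=\hat P$, $\hat P'=\hat X$. On $\mathcal C_n$ it has exactly one equilibrium $o_\lambda$ for each partition $\lambda$ of $n$. The eigenvalues of $\hat X$ at $o_\lambda$ are $\sqrt\kappa$ times the zeros of the Wronskian of the polynomials $H_{\lambda_i+n-i}$, $1\le i\le n$ [W, FV]. For $t<0$ put $\tau=\sqrt{|t|/2}$ and $\omega=2\tau$.

* A solution has *type $\lambda$ at $+\infty$* if $(t^{1/4}X,\,t^{-1/4}P)\to o_\lambda$.
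* It has *type $(\mu,\nu)$ at $-\infty$*, where $|\mu|+|\nu|=n$, if in a suitable $t$-dependent basis
$$X=(\tau+\omega^{-1/2}\hat X_+)\oplus(-\tau+\omega^{-1/2}\hat X_-),$$
the diagonal blocks of $P$ are $\omega^{1/2}\hat P_\pm$, and $(\hat X_+,\hat P_+)\to o_\mu$, $(\hat X_-,\hat P_-)\to o_\nu$.

When both hold, we speak of type $(\lambda;\mu,\nu)$. The behavior (1.4) is that of type $((1^n);\varnothing,(1^n))$; see Section 7. Our *connection problem* is to find all solutions of a given type.

### 1.4. Main result

Put $\vartheta=\frac12-\theta$, $q=e^{2\pi i\kappa}$ and $\eta=e^{2\pi i\vartheta}$. We call the parameters *non-resonant* if
$$\kappa\notin\mathbb Q,\qquad \vartheta\notin\mathbb Z+\kappa\mathbb Z. \tag{1.6}$$
This includes all real $g\neq0$ with real $\theta\notin\frac12+\mathbb Z$.

Consider the Grassmannian of $n$-dimensional spaces $W$ of polynomials in $x$ of degree less than $2n$. Let $\Omega_\lambda\cong\mathbb C^{|\lambda|}$ be the cell of spaces with a basis of degrees $\lambda_i+n-i$. Let $F_m(a)$ consist of the multiples of $(x-a)(x-aq)\cdots(x-aq^{m-1})$. We say that $W$ has *position $\mu$ at $a$*, and write $W\in\Omega_\mu(a)$, if
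$$\dim W\cap F_m(a)=\#\{i\le n:\ \mu_i+n-i\ge m\}\quad\text{for all }m.$$

**Theorem 1.1.** *Assume (1.6), and let $|\lambda|=|\mu|+|\nu|=n$. The solutions of type $(\lambda;\mu,\nu)$ are in bijection with the points of*
$$\Omega_\lambda\cap\Omega_\mu(1)\cap\Omega_\nu(\eta).$$
*This set is finite, and its intersection multiplicities add up to $c^\lambda_{\mu\nu}$. Moreover:*

1. *A solution exists if and only if $c^\lambda_{\mu\nu}>0$.*
2. *There are at most $c^\lambda_{\mu\nu}$ solutions.*
3. *There are exactly $c^\lambda_{\mu\nu}$ solutions when $(q,\eta)$ lies outside a proper algebraic subset of $\mathbb C^2$.*

The Stokes matrices of a solution are recovered from $W$ through (4.3).

For $n=1$ the theorem gives the two Hastings–McLeod solutions of Painlevé II [FIKN]. For $\nu=\varnothing$ it gives one solution if $\lambda=\mu$ and none otherwise. Uniqueness can fail: for $n=6$, $\lambda=(3,2,1)$ and $\mu=\nu=(2,1)$ there are generically two solutions.

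The parameters (1.3) are resonant. They are covered by our second result.

**Theorem 1.2.** *Let $\operatorname{Re}\kappa>0$, let $m\kappa\notin\mathbb Z$ for $0<m<n$, and let $\theta\in\mathbb C$ be arbitrary. At most one solution has type $(\varnothing,(1^n))$ at $-\infty$ and some type at $+\infty$. The same holds for $((1^n),\varnothing)$.*

**Corollary 1.3.** *For $n\ge3$ and the parameters (1.3), exactly one solution satisfies (1.4). It is the solution of [IP] and [WX]. Thus the leading asymptotics (1.4) alone determine $F_{2n}$ through (1.5).*

The existence in Corollary 1.3 and formula (1.5) are quoted from [IP, WX]. The uniqueness is new.

We solve only the direct monodromy problem asymptotically. To invert it, we show that the monodromy map is polynomial on each asymptotic family. We then use the Ax–Grothendieck theorem: an injective polynomial map $\mathbb C^n\to\mathbb C^n$ is onto [BR].

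The construction of $W$ is a $q$-version of Wilson's [W]. See Iliev [Il] for $q$-deformed Calogero–Moser matrices, and Bellamy [Be] for Schubert cells in $\mathcal C_n$. The variety in Section 5.3 is a multiplicative quiver variety in the sense of [CS].

**Two questions are not settled here:**

* the count for general resonant parameters;
* which of the solutions are free of real poles and collisions.

### 1.5. Plan of the paper

Sections 2 and 3 introduce the Lax pair and its Stokes data. Sections 4 and 5 characterize the two asymptotic families by these data. Theorem 1.1 is proved in Section 6, and Theorem 1.2 and Corollary 1.3 in Section 7. The appendices contain auxiliary lemmas. Throughout, $n\kappa$ is not a negative integer, as is the case in both theorems.

## 2. Lax pair of the Calogero–Painlevé System

### 2.1. Matrix Painlevé equation

Put $R=P-X^2-t/2$ and $\Pi=\kappa-[X,P]$. We use the matrix form of the Jimbo–Miwa pair [JM]:
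$$\Psi_z=\begin{pmatrix}z^2+\frac t2+R&z-X\\-2(z+X)R-2\vartheta&-z^2-\frac t2-R\end{pmatrix}\Psi,\qquad \Psi_t=\begin{pmatrix}\frac z2+X&\frac12\\-R&-\frac z2\end{pmatrix}\Psi. \tag{2.1}$$
Its compatibility conditions are $X'=X^2+R+t/2$ and $R'=-XR-RX-\vartheta$. These are equivalent to the differential equations (1.2).

Formal block diagonalization of the $z$-equation gives the blocks
$$z^2+\tfrac t2-\vartheta/z+O(z^{-2}),\qquad -z^2-\tfrac t2+\Lambda/z+O(z^{-2}),\qquad \Lambda=\vartheta+\kappa-\Pi.$$
The matrix $\Pi$ acts as $n\kappa$ on the line $\ell=\operatorname{im}\Pi$. Hence there is a formal solution [Wa]
$$\big(1+O(z^{-1})\big)\operatorname{diag}\big(z^{-\vartheta}e^{\varphi},\ z^\Lambda z^Je^{-\varphi}\big),\qquad\varphi=z^3/3+tz/2. \tag{2.2}$$
Here $J=0$ unless $n\kappa$ is a positive integer. In that case $J$ maps $\ker\Pi$ into $\ell$ and kills $\ell$. The formal monodromies of the two blocks are $\eta^{-1}$ and
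$$\Theta=\eta q\,T,\qquad \operatorname{im}(T-1)\subset\ell,$$
with $\operatorname{im}(T-1)=\ell$ if $n\kappa\notin\mathbb Z$.

### 2.2. Equilibria

Let $\mathsf a=(\hat X+\hat P)/\sqrt2$ and $\mathsf b=(\hat X-\hat P)/\sqrt2$, so that $\mathsf{ba}-\mathsf{ab}=\kappa-\Pi$. The autonomous flow multiplies $\mathsf a,\mathsf b$ by $e^{\pm s}$. It is thus a symplectic $\mathbb C^*$-action with isolated fixed points, each with $n$ positive and $n$ negative integer weights.

Let $C(\lambda)$ be the multiset of contents $j-i$ of the boxes $(i,j)\in\lambda$. It determines $\lambda$. By [W, FV], at $o_\lambda$ there is a grading $\mathbb C^n=\bigoplus E_j$, where $\dim E_j$ is the multiplicity of $j$ in $C(\lambda)$. The matrix $\mathsf b$ raises $j$ by one, $\mathsf a$ lowers it by one, and $\Pi$ is supported on $E_0$.

Thus $\mathsf{ba}=\mathsf{ab}+\kappa$ on $E_j$ for $j\neq0$. Also, $\mathsf{ba}|_{E_j}$ and $\mathsf{ab}|_{E_{j-1}}$ have the same nonzero eigenvalues. Let $p_i$ and $l_i$ be the arm and leg lengths of the diagonal boxes. Induction from the two extreme values of $j$ gives the eigenvalues of $\mathsf{ba}|_{E_j}$. They are $\kappa(p_i-j+1)$ with $p_i\ge j$ when $j\ge1$, and $-\kappa(l_i+j)$ with $l_i\ge-j$ when $j\le0$. Therefore
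$$\operatorname{spec}\mathsf{ab}=\operatorname{spec}\mathsf{ba}=\kappa\,C(\lambda). \tag{2.3}$$

## 3. Monodromy data

### 3.1. Stokes matrices

For $k\in\mathbb Z$, let $\psi_k$ be the $2n\times n$ solution asymptotic, in $|\arg z-k\pi/3|<\pi/2$, to the first ($k$ odd) or second ($k$ even) block column of (2.2). Its columns span the space $\mathcal V_k$ of solutions decaying in the direction $k\pi/3$. We have $\mathcal V_{k+6}=\mathcal V_k$, consecutive spaces are complementary, and
$$\psi_{k+1}=\psi_{k-1}+\psi_kS_k,\qquad\psi_{k+6}=\psi_k\eta^{-1}\ \ (k\text{ odd}),\qquad\psi_{k+6}=\psi_k\Theta\ \ (k\text{ even}). \tag{3.1}$$
Let $U$ and $E$ be the copies of $\mathbb C^n$ on which the odd and even $\psi_k$ act. Then $S_k:U\to E$ for even $k$, and $S_k:E\to U$ for odd $k$. The *Stokes data* are $(S_k,\Theta,\ell)$ modulo $GL(U)\times GL(E)$.

**Lemma 3.1.** *Every solution is meromorphic in $t$ and has constant Stokes data. Solutions with the same data coincide.*

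*Proof.* The first statement is the standard isomonodromy argument [JM, FIKN, BCR]. After left multiplication by $\operatorname{diag}(g,1)$ with $g'=Xg$, the series (2.2) can be chosen to solve the $t$-equation. So the data are constant.

The $\psi_k$ then solve a Riemann–Hilbert problem on six rays and a circle, with jumps entire in $t$. It is solvable at the initial time, so its solution is meromorphic in $t$ by the analytic Fredholm theorem [Z]. It yields the blocks $g^{-1}(z-X)$ and $-z^2-t/2-R$, and hence $X$ and $P$.

Now let two solutions have data related by $(g_U,g_E)$. Conjugate them so that they have the same $\Pi$, and fix a common regular $t$. The ratio of corresponding fundamental matrices is an entire function $G(z)$. In every sector,
$$G=(1+O(z^{-1}))\operatorname{diag}(g_U,\ z^\Lambda g_Ez^{-\Lambda})(1+O(z^{-1})).$$
If $n\kappa\notin\mathbb Z$, then $g_E$ commutes with $\Lambda$. Otherwise $g_E$ preserves $\ell$, and its only off-diagonal block is multiplied by $z^{-n\kappa}$. In both cases $G$ is a constant invertible block-diagonal matrix, by Liouville's theorem. The entry $z-X$ in (2.1) forces its two blocks to be equal. So the two pairs $(X,P)$ are conjugate. ∎

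### 3.2. Cyclic relations

Put $K=S_0+S_2+S_0S_1S_2$ and $\tilde K=S_0+S_2+S_2S_1S_0$. Expand $\psi_2=\psi_{-4}\Theta$ and $\psi_3=\eta^{-1}\psi_{-3}$ in the basis $(\psi_{-1},\psi_0)$. Also expand $\psi_{-1}$ in the bases $(\psi_2,\psi_3)$ and $(\psi_{-4},\psi_{-3})$. This gives
$$1+S_0S_1=(1+S_{-2}S_{-3})\Theta,\qquad 1+S_1S_0=\eta(1+S_{-3}S_{-2}), \tag{3.2}$$
$$S_{-2}=-\eta K=-\Theta\tilde K, \tag{3.3}$$
$$1+S_{-1}S_{-2}=\eta(1+S_1S_2),\qquad S_1=-\big(S_{-3}+S_{-1}(1+S_{-2}S_{-3})\big)\Theta. \tag{3.4}$$
Define operators on $U$ by
$$A=1+S_1S_0,\qquad B=1+S_1S_2,\qquad Y=1-BA,\qquad N=S_{-3}S_0.$$
Then $1-AB=-S_1K$ and $Y=-S_1\tilde K$. By (3.3), $K=qT\tilde K$. Hence
$$AB-qBA=1-q+vw,\qquad AY-qYA=-vwA, \tag{3.5}$$
where the vector $v$ spans $S_1\ell$ and $w$ is a covector.

**Lemma 3.2.** (a) *If $Y$ is invertible, then $v\ne0$, and the conjugacy class of $(A,B,\mathbb Cv)$ determines the Stokes data. If $A$ is invertible too, then $N$ is nilpotent exactly when*
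$$Z=Y^{-1}(A-1)(A-\eta)$$
*is nilpotent.*

(b) *If $A$ is invertible and $n\kappa\notin\mathbb Z$, then $S_0,S_1,S_{-2},S_{-3}$ determine the Stokes data.*

*Proof.* (a) The matrices $S_1,K,\tilde K$ are invertible. Normalize $S_1=1$, so that $S_0=A-1$ and $S_2=B-1$. Then (3.2)–(3.4) give $S_{-2}$, $\Theta$, $S_{-3}$ and $S_{-1}$. They also give
$$N=\eta^{-2}(A-\eta)(1-AB)^{-1}(A-1).$$
Since $1-AB=AYA^{-1}$, the matrices $\eta^2N$ and $Z$ have the same spectrum.

(b) Solve (3.2) for $\Theta$, which determines $\ell$. Then solve (3.3) for $S_2$ and (3.4) for $S_{-1}$. ∎

Write $[j|k]$ for the projection onto $\mathcal V_j$ along $\mathcal V_k$. From (3.1) we obtain
$$\begin{gathered}[1|0][3|2]\psi_1=\psi_1B,\qquad[0|5][3|2]\psi_0=-\psi_0KS_1,\\ [1|2][5|0]\psi_1=\psi_1A,\qquad[1|2][4|5]\psi_1=\eta\,\psi_1N,\\ [0|5][2|1]\psi_0=\psi_0(1+S_0S_1).\end{gathered} \tag{3.6}$$
Note that $-KS_1$ has the same spectrum as $Y$.

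### 3.3. A growth estimate

**Lemma 3.3.** *Suppose that at some real $t$ with $|t|\ge1$ we have $\|X\|\le C|t|^{1/2}$ and $\|P\|\le C|t|$. Then the trace of a given cyclic product of $S_{-3},\dots,S_2$ is at most $\exp(C'|t|^{3/2})$ in modulus, with $C'$ independent of $t$.*

*Proof.* Divide the second block row of $\Psi$ by $|t|^{1/2}$. The $z$-equation then has the matrix $z^2\sigma_3+O(|t|^{1/2}|z|+|t|)$.

Let $z_k=\varrho|t|^{1/2}e^{i(2k+1)\pi/6}$, with $\varrho$ a large constant. Apply Lemma A.1 on the rays from $z_k$ in the directions $k\pi/3$ and $(k+1)\pi/3$. It shows that $\mathcal V_k$ and $\mathcal V_{k+1}$ are uniformly transversal at $z_k$. By Gronwall's inequality, all projections $[k|k\pm1]$ have norm $e^{O(|t|^{3/2})}$ at $z=0$.

Choose bases in which $\psi_0(0)$ and $\psi_1(0)$ have orthonormal columns. The relations $\psi_{k\pm1}=[k\pm1|k]\psi_{k\mp1}$ and $\psi_kS_k=-[k|k+1]\psi_{k-1}$ then give the same type of bound for $S_k$. ∎

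## 4. Asymptotics as $t\to\infty$

### 4.1. Preliminary transformations

Put $\hat X=t^{1/4}X$, $\hat P=t^{-1/4}P$, $s=\frac23t^{3/2}$ and $\varepsilon=t^{-3/4}$. Then
$$\frac{d\hat X}{ds}=\hat P+\frac{\hat X}{6s},\qquad\frac{d\hat P}{ds}=\hat X-\frac{\hat P}{6s}+\varepsilon\theta+2\varepsilon^2\hat X^3.$$
Lemma B.1 applies in coordinates that linearize the $\mathbb C^*$-action at $o_\lambda$. So the solutions of type $\lambda$ are parametrized bijectively and holomorphically by $c\in\mathbb C^n$. The solution with parameter $c$ is close to $o_\lambda$ already at $s=C\log(2+|c|)$.

Lemma 3.3, used at that time, bounds each trace by a power of $2+|c|$. The traces are entire in $c$. Therefore:
$$\textit{traces of cyclic products of }S_{-3},\dots,S_2\textit{ are polynomials in }c. \tag{4.1}$$

### 4.2. Local model near $z=0$

**Proposition 4.1.** *For a solution of type $\lambda$ at $+\infty$, the matrix $B$ is nilpotent and $\operatorname{spec}Y=q^{C(\lambda)}$.*

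*Proof.* Put $y=t^{1/4}z$ and divide the second block row of $\Psi$ by $t^{1/2}$. Then
$$\Psi_y=\begin{pmatrix}\varepsilon y^2+\hat P-\varepsilon\hat X^2&y-\hat X\\(y+\hat X)(1-2\varepsilon\hat P+2\varepsilon^2\hat X^2)-2\varepsilon\vartheta&-\varepsilon y^2-\hat P+\varepsilon\hat X^2\end{pmatrix}\Psi.$$
The matrix has the form $y\Sigma+O(1+\varepsilon|y|)$, where $\Sigma=\begin{pmatrix}\varepsilon y&1\\1&-\varepsilon y\end{pmatrix}$ has eigenvalues $\pm\rho$ with $\rho=\sqrt{1+\varepsilon^2y^2}$. On each ray $\arg y=k\pi/3$, the argument of $y\rho\,dy$ stays within $\pi/3$ of a multiple of $\pi$. So Lemma A.2 applies.

In the variables $\Psi_1\pm\Psi_2$, the limiting system is (A.1) with $\alpha=\sqrt2\,\mathsf a$ and $\beta=-\sqrt2\,\mathsf b$. Hence
$$\mathcal V_0\to\mathcal W_0,\qquad\mathcal V_1,\mathcal V_2\to\mathcal W_1,\qquad\mathcal V_3\to\mathcal W_2,\qquad\mathcal V_5\to\mathcal W_3.$$
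The first operator in (3.6) tends to zero. The second tends to the operator in (A.2) with eigenvalues $e^{2\pi i\operatorname{spec}\mathsf{ba}}$. Both characteristic polynomials are independent of $t$, so (2.3) completes the proof. ∎

### 4.3. The space of polynomials

In this subsection we assume (1.6) and take a solution of type $\lambda$. Let $Df(x)=(f(x)-f(qx))/x$. Since $Dx-qxD=1-q$, relation (3.5) gives the operator identity
$$(qx-A)(D-B)-(D-qB)(x-A)=vw. \tag{4.2}$$
Define
$$\Gamma f=\sum_{k=0}^{n-1}(qB)^kv\,D^{n-1-k}f,\qquad\mathcal Lf=D^nf+w(x-A)^{-1}\Gamma f. \tag{4.3}$$
As $B^n=0$, we have $(D-qB)\Gamma f=vD^nf$. Let $W$ be the space of polynomials annihilated by $\mathcal L$.

**Proposition 4.2.** *Sending a solution to $W$ is a bijection from the solutions of type $\lambda$ at $+\infty$ onto $\Omega_\lambda$.*

*Proof. Dimension.* Consider pairs of a vector polynomial $u$ and a scalar polynomial $f$ such that
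$$Du=Bu,\qquad D^nf=-wu. \tag{4.4}$$
Since $B$ is nilpotent, they form a space of dimension $2n$. For any $a\ne0$, the values $u(a)$ and $D^if(a)$, $i<n$, are coordinates on it.

By (4.2), $\Delta=(x-A)u-\Gamma f$ satisfies $(D-qB)\Delta=0$. So $\Delta\equiv0$ is equivalent to the $n$ conditions $\Delta(a)=0$. When they hold, $f$ determines $u$, and $\mathcal Lf=0$. Thus $\dim W\ge n$.

The Casoratian $\det[f_i(q^{j-1}x)]$ of independent polynomials is nonzero, because $q$ is not a root of unity. Since $\mathcal L$ has order $n$, it follows that $\dim W=n$. Consequently
$$W\cong\{(u,f)\text{ satisfying (4.4)}:\ (a-A)u(a)=\Gamma f(a)\}. \tag{4.5}$$

*Degrees.* Write the degrees in $W$ as $\lambda_i'+n-i$. Expressing $\mathcal L$ as a ratio of Casoratians gives, as $x\to\infty$,
$$\mathcal Lx^m=C_0\prod_{i=1}^n\big(q^m-q^{\lambda'_i+n-i}\big)\,x^{m-n}+\text{lower powers}, \tag{4.6}$$
where $C_0\ne0$ depends only on $q$ and $n$.

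Take $d$ large and a monomial $f$ with $D^nf=x^d$. Write $\mathcal Lf=\iota x^d+\cdots$, and expand $u=(x-A)^{-1}\Gamma f=\sum u_kx^k$ at infinity. Then $\iota=1+wu_d$. Since $\Gamma f$ has no term $x^d$, we have $u_{d-1}=Au_d$.

By (4.2), $(qx-A)(D-B)u=v\mathcal Lf$. The coefficient of $x^{d-1}$ in $(D-B)u$ now gives $(Y-q^d)u_d=\iota v/q$. Let $\zeta=q^d$, and let $\chi$ be the common characteristic polynomial of $Y$ and $1-AB=qY-vw$. Then
$$\iota=\frac1{1+w(q\zeta-qY)^{-1}v}=\frac{q^n\chi(\zeta)}{\chi(q\zeta)}=\prod_{i=1}^n\frac{\zeta-q^{\lambda_i-i}}{\zeta-q^{-i}},$$
where the last step uses Proposition 4.1. By (4.6), $\iota$ is a constant times the same product with $\lambda'$ in place of $\lambda$. Hence $\lambda'=\lambda$ and $W\in\Omega_\lambda$.

*Injectivity.* The space $W$ determines the monic operator $\mathcal L$, and hence all the numbers $wA^iB^jv$. By (3.5) these determine $w\varpi v$ for every word $\varpi$ in $A,B$.

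No nonzero $(A,B)$-invariant subspace lies in $\ker w$, and no proper one contains $v$. Indeed, on that subspace, or on the quotient by it, we would have $1-AB=q(1-BA)$. Taking determinants would make $q$ a root of unity. Therefore the numbers $w\varpi v$ determine $(A,B,v,w)$ up to conjugation. Lemmas 3.2(a) and 3.1 give injectivity.

*Surjectivity.* The coordinates on $\Omega_\lambda$ are the free coefficients of the reduced echelon basis of $W$. By (4.6), they are found recursively from $\mathcal Lf=0$, dividing only by nonzero constants. So they are polynomials in the numbers
$$wA^iB^jv=\operatorname{tr}A^iB^j(AB-qBA-1+q),$$
and by (4.1) they are polynomials in $c$. The injective polynomial map $\mathbb C^n\to\Omega_\lambda\cong\mathbb C^n$ is onto. ∎

## 5. Asymptotics as $t\to-\infty$

### 5.1. Preliminary transformations

Suppose that $X=X_+\oplus X_-$, with spectra near $\pm\tau$. The diagonal blocks of $(X,P)$ define a point of $\mathcal C_{|\mu|}\times\mathcal C_{|\nu|}$. Conversely, this point determines $(X,P)$ up to conjugation. Indeed, the rank-one matrix $\Pi$ is determined by its diagonal blocks up to a block-scalar conjugation, and
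$$X_\pm P_{\pm\mp}-P_{\pm\mp}X_\mp=-\Pi_{\pm\mp}.$$
Near $(o_\mu,o_\nu)$ we may take $\Pi$ bounded. Then $P_{\pm\mp}=O(\omega^{-1})$.

Keeping $X$ block diagonal along the flow requires an infinitesimal conjugation of size $O(\omega^{-2})$. This adds $O(\omega^{-3})$ to $P_{\pm\pm}'$. With $s=\frac{2\sqrt2}3|t|^{3/2}$ we get
$$\frac{d\hat X_\pm}{ds}=-\hat P_\pm+O(\omega^{-3/2}),\qquad\frac{d\hat P_\pm}{ds}=-\hat X_\pm+O(\omega^{-3/2}).$$
As in Section 4.1, the solutions of type $(\mu,\nu)$ are parametrized by $c\in\mathbb C^n$, and (4.1) holds for them.

### 5.2. Local model near $z=\tau$

**Proposition 5.1.** *For a solution of type $(\mu,\nu)$ at $-\infty$, the matrix $N$ is nilpotent and*
$$\operatorname{spec}A=q^{C(\mu)}\cup\eta\,q^{C(\nu)}. \tag{5.1}$$

*Proof.* Put
$$y=\omega^{1/2}(z-\tau),\quad\varepsilon=\omega^{-3/2},\quad\rho=1+\varepsilon y,\quad r_\pm=\hat P_\pm\mp\hat X_\pm-\varepsilon\hat X_\pm^2.$$
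Divide the block rows $\Psi_1^+,\Psi_2^+,\Psi_1^-,\Psi_2^-$ by $1,\omega,\omega^{1/2},1$ respectively. The $y$-equation then has the matrix $L_+\oplus L_-+O(\omega^{-1/2}(1+\varepsilon|y|))$, where
$$L_+=\begin{pmatrix}y\rho+r_+&y-\hat X_+\\-2(\rho+\varepsilon\hat X_+)r_+-2\varepsilon\vartheta&-y\rho-r_+\end{pmatrix},\qquad L_-=\begin{pmatrix}y\rho+r_-&\rho-\varepsilon\hat X_-\\-2(y+\hat X_-)r_--2\vartheta&-y\rho-r_-\end{pmatrix}.$$
This is $y\Sigma+O(1+\varepsilon|y|)$ with
$$\Sigma=\begin{pmatrix}\rho&1\\0&-\rho\end{pmatrix}\oplus\begin{pmatrix}\rho&0\\-2r_-&-\rho\end{pmatrix}.$$
On the ray $\arg y=\phi$, the argument of $y\rho\,dy$ lies between $2\phi$ and $3\phi$. Lemma A.2 therefore applies for $\phi=0,\pm\pi/3,\pm4\pi/5$. The solutions decaying on these rays form $\mathcal V_0,\mathcal V_{\pm1},\mathcal V_{\pm2}$. So
$$\mathcal V_0\to\mathcal W_0,\qquad\mathcal V_1\to\mathcal W_1,\qquad\mathcal V_2,\mathcal V_4\to\mathcal W_2,\qquad\mathcal V_5\to\mathcal W_3.$$

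In the variables $(2\Psi_1+\Psi_2,-\Psi_2)$, the limit of $L_+$ is (A.1) with $\alpha\beta=-2\mathsf a_+\mathsf b_+$. In the variables $(\Psi_1,\Psi_2+r_-\Psi_1)$, the limit of $L_-$ is (A.1) with $\alpha=1$ and $\beta=-2\mathsf b_-\mathsf a_--2\vartheta$.

The operator representing $N$ in (3.6) tends to zero. The operator representing $A$ tends to the first operator in (A.2). Now apply (2.3). ∎

### 5.3. The converse statement

Assume (1.6). On $U\oplus E$ put
$$\mathfrak n=S_0+S_{-3},\qquad\mathfrak m=S_1+S_{-2},\qquad\mathcal Y=1+\mathfrak{mn}.$$
Let $\gamma$ act as $\eta^{-1}$ on $U$ and as $\eta q$ on $E$. Then $\mathcal Y|_U=A$, and (3.2) reads
$$1+\mathfrak{nm}=\gamma\mathcal Y+\mathbf{vw},\qquad\mathbf v\in E,\quad\mathbf w\in E^*. \tag{5.2}$$
Let $\mathcal N$ be the set of all solutions $(\mathfrak n,\mathfrak m,\mathbf v,\mathbf w)$ of (5.2), modulo $GL(U)\times GL(E)$, in which $\mathfrak n,\mathfrak m$ interchange $U$ and $E$ and $\mathcal Y$ is invertible. The group $\mathbb C^*$ acts by $(\mathfrak n,\mathfrak m)\mapsto(\sigma^{-1}\mathfrak n,\sigma\mathfrak m)$.

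**Lemma 5.2.** *The set $\mathcal N$ is a smooth affine variety of dimension $2n$. All points with $\mathfrak n$ nilpotent and a given spectrum of $A$ tend to the same fixed point as $\sigma\to0$. The attracting set of this point is a closed subvariety isomorphic to $\mathbb C^n$.*

*Proof. Step 1: irreducibility.* Let $U'\oplus E'$ be an invariant subspace inside $\ker\mathbf w$, or a quotient in which $\mathbf v$ vanishes. Then (5.2) holds there without the term $\mathbf{vw}$.

Let $p$ be the characteristic polynomial of $A$ on $U'$, and let $k=\dim E'-\dim U'$. Comparing characteristic polynomials on $E'$ gives
$$(x-1)^kp(x)=\mathrm{const}\cdot(x-\eta q)^kp(x/q).$$
Counting zeros in $q^{\mathbb Z}$ shows that $k=0$. As $p(0)\ne0$, the polynomial $p$ is then constant. So $U'=E'=0$.

In particular, $\mathbf v$ is cyclic. Also, the *moments* $\mathbf w\varpi\mathbf v$, where $\varpi$ runs over the words in $\mathfrak n,\mathfrak m$, determine the point of $\mathcal N$.

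*Step 2: smoothness.* Let $\xi\in\operatorname{End}U\oplus\operatorname{End}E$ be trace-orthogonal to the image of the differential of (5.2). Then
$$\xi\mathbf v=0,\qquad\mathfrak m\xi=\xi\gamma\mathfrak m,\qquad\xi\mathfrak n=\mathfrak n\xi\gamma.$$
So $\ker\xi$ is invariant and contains $\mathbf v$, which forces $\xi=0$. The group acts freely because $\mathbf v$ is cyclic. Hence the quotient is smooth and affine, of dimension $4n^2+2n-2\cdot2n^2=2n$.

*Step 3: the limit exists.* Let $\mathfrak n$ be nilpotent. By (5.2), $\mathfrak n\mathcal Y-\gamma\mathcal Y\mathfrak n=\mathbf{vw}\mathfrak n$. Rescaling $\mathcal Y|_U$ by $\eta^{-1}q^{-1/2}$ replaces $\gamma$ here by the scalar $q^{1/2}$. Lemma C.1 then gives
$$\mathbf w\,\mathfrak n^k\mathcal Y^j\mathbf v=0,\qquad k\ge1,\ j\ge0.$$

Call $\#\mathfrak m-\#\mathfrak n$ the degree of a word. Relation (5.2) lets us interchange adjacent letters, at the cost of shorter words of the same degree and of insertions of $\mathbf{vw}$. So a moment of degree $-k\le0$ is a linear combination of the numbers $\mathbf w\mathfrak n^k\mathcal Y^j\mathbf v$ and of products of shorter moments of total degree $-k$. By induction on the length, all moments of negative degree vanish.

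Let $\mathcal F_j$ be spanned by the vectors $\varpi\mathbf v$ with $\deg\varpi\le j$. Then
$$\mathfrak m\mathcal F_j\subset\mathcal F_{j+1},\qquad\mathfrak n\mathcal F_j\subset\mathcal F_{j-1},\qquad\mathbf w\mathcal F_{-1}=0.$$
By Step 1 this filtration runs from $0$ to $U\oplus E$. The associated graded quadruple is the limit as $\sigma\to0$, and its matrix $A$ has the same spectrum.

*Step 4: the limit is determined by $\operatorname{spec}A$.* At the limit, moments of nonzero degree vanish. The reduction in Step 3 expresses the others through the numbers $\mathbf w\mathcal Y^j\mathbf v$. On $E$, the operators $1+\mathfrak{nm}$ and $\eta\mathcal Y$ both have the spectrum of $A$. Hence (5.2) gives
$$1-\mathbf w(x-\eta q\mathcal Y)^{-1}\mathbf v=\frac{\det(x-A)}{\det(x-qA)},$$
which determines these numbers.

*Step 5: dimension of the attracting set.* We compute the tangent character as in [FV]. Let $\delta_j$ be the dimensions of the graded pieces at the limit. By Step 2, the character is that of the space of all quadruples minus twice that of $\operatorname{End}U\oplus\operatorname{End}E$. It is symmetric under $\sigma\mapsto\sigma^{-1}$. The weight zero has multiplicity
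$$2\delta_0-\sum_j(\delta_j-\delta_{j+1})^2\le2\delta_0-\sum_j|\delta_j-\delta_{j+1}|\le0.$$
So there are $n$ positive and $n$ negative weights. By the Białynicki-Birula theorem [BB], the attracting set is isomorphic to $\mathbb C^n$. It is closed because $\mathcal N$ is affine. ∎

**Proposition 5.3.** *Assume (1.6). A solution has type $(\mu,\nu)$ at $-\infty$ if and only if $N$ is nilpotent and (5.1) holds.*

*Proof.* Necessity is Proposition 5.1.

Since $N$ is nilpotent exactly when $\mathfrak n$ is, the solutions of type $(\mu,\nu)$ map into one attracting set of Lemma 5.2. This map $\mathbb C^n\to\mathbb C^n$ is injective by Lemmas 3.2(b) and 3.1.

The regular functions on $\mathcal N$ are generated by $1/\det\mathcal Y$ and traces of words in $\mathfrak n,\mathfrak m,\mathbf{vw}$ [LP]. The first is constant on our family. The others are polynomials in $c$, by (5.2) and (4.1). So the map is polynomial, and hence onto.

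Any solution with nilpotent $N$ and spectrum (5.1) has its data in the same attracting set. It therefore coincides with a solution of type $(\mu,\nu)$. ∎

## 6. The connection problem: non-resonant parameters

Assume (1.6), and let $Y$ be invertible. For $a\in\{1,\eta\}$ and $k\ge0$, define
$$\begin{aligned}d_k(a)&=\dim\{u:\ Au=au,\ \ wY^ju=0\text{ for }0\le j<k\},\\ d_{-k}(a)&=\dim\{\xi:\ \xi A=a\xi,\ \ \xi Y^jv=0\text{ for }0\le j<k\}.\end{aligned}$$
Relation (3.5) has two consequences:

* If $Au=xu$ with $x\neq0$, then $AYu=qxYu$ holds exactly when $wu=0$.
* If $\xi A=x\xi$ and $\xi v=0$, then $\xi YA=(x/q)\,\xi Y$.

So the vectors $Y^ku$ and covectors $\xi Y^k$ are eigenvectors of $A$. This gives
$$d_j(a)\le\dim\ker(A-aq^j),\qquad j\in\mathbb Z. \tag{6.1}$$
The numbers $aq^j$ are pairwise distinct by (1.6).

**Lemma 6.1.** *The matrix $Z$ is nilpotent if and only if $\sum_{a,j}d_j(a)=n$. In that case $aq^j$ is an eigenvalue of $A$ of multiplicity $d_j(a)$.*

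*Proof.* Put $\pi(x)=(x-1)(x-\eta)$. Suppose first that the sum is $n$. Then the $Y^ku$ and $\xi Y^k$ exhaust the eigenspaces of $A$, and
$$Z\,Y^ku=\pi(aq^k)\,Y^{k-1}u,\qquad \xi Y^kZ=\pi(aq^{1-k})\,\xi Y^{k-1}.$$
As $\pi(a)=0$, the operator $Z$ is nilpotent on the span of the $Y^ku$ with $k\ge0$. It is also nilpotent on the annihilator of this span, which is spanned by the $\xi Y^k$ with $k\ge1$. Hence $Z$ is nilpotent.

Conversely, let $Z$ be nilpotent. Put $v'=-Y^{-1}v$. By (3.5),
$$Y^{-1}A-qAY^{-1}=v'wAY^{-1},\qquad ZA-qAZ=v'wAZ. \tag{6.2}$$
Let $U_1$ be the smallest $(A,Z)$-invariant subspace containing $v'$. By Lemma C.1, $wAZ$ vanishes on $U_1$. So $ZA=qAZ$ holds both on $U_1$ and on its annihilator $U_1^\perp$. We denote the generalized eigenspaces of $A$ in them by $U_1(x)$ and $U_1^\perp(x)$.

The operator $Z$ maps $U_1(x)$ to $U_1(x/q)$, injectively unless $\pi(x)=0$. By nilpotency, only $x=aq^k$ with $k\ge0$ occur. Hence $Z$ kills $U_1(a)$, which means that $A=a$ there. Since $Z^k$ embeds $U_1(aq^k)$ into $U_1(a)$, the matrix $A$ is scalar on every $U_1(aq^k)$.

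For $k\ge1$, the operator $Y^{-1}$ is therefore proportional to $Z$ on $U_1(aq^k)$. So each vector in this space is $Y^ku$, with $u,Yu,\dots,Y^ku$ eigenvectors for $a,aq,\dots,aq^k$. We conclude that $\dim U_1(aq^k)\le d_k(a)$ for all $k\ge0$.

A covector $\xi\in U_1^\perp(x)$ satisfies $\xi Y^{-1}v=0$. By (6.2), $\xi Y^{-1}$ is a generalized left eigenvector for $qx$. Thus $\xi\mapsto\xi Z=\xi Y^{-1}\pi(A)$ maps $U_1^\perp(x)$ to $U_1^\perp(qx)$, injectively unless $\pi(qx)=0$. So only $x=aq^{-k}$ with $k\ge1$ occur.

For $k=1$ we get $\xi Z=0$, so $\xi Y^{-1}$ and $\xi$ are true eigenvectors. As before, $A$ is then scalar on each $U_1^\perp(aq^{-k})$, and $\xi Y^{-1}$ is proportional to $\xi Z$ for $k\ge2$. Hence $\xi Y^{-k}$ satisfies the conditions defining $d_{-k}(a)$, and $\dim U_1^\perp(aq^{-k})\le d_{-k}(a)$.

Summing gives $n\le\sum d_j(a)$. The reverse inequality is (6.1). ∎

**Lemma 6.2.** *Take a solution of type $\lambda$ at $+\infty$, and let $W$ have position $\mu$ at $a$. Then $d_j(a)$ is the multiplicity $m_j$ of $j$ in $C(\mu)$.*

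*Proof.* By the definition of position, for $0\le k\le n$,
$$\dim W\cap F_{n+k}(a)=m_k,\qquad\dim W\cap F_{n-k}(a)=k+m_{-k}. \tag{6.3}$$
The space $F_m(a)$ is given by the equations $D^if(a)=0$, $i<m$. Now use (4.5), together with $D^{n+j}f=-wB^ju$.

The first space in (6.3) is isomorphic to
$$\{u:\ Au=au,\ \ wB^ju=0\text{ for }j<k\}.$$
The second is isomorphic to the kernel of the map
$$\mathbb C^n\oplus\mathbb C^k\to\mathbb C^n,\qquad (u,b)\mapsto(a-A)u-\sum_{j<k}b_jB^jv.$$
This kernel has dimension $k+\dim\{\xi:\ \xi A=a\xi,\ \xi B^jv=0\text{ for }j<k\}$.

If $Au=xu$, then $Yu=(1-xB)u$. If $\xi A=x\xi$ and $\xi v=0$, then $q\xi Y=\xi(1-xB)$. By induction on $k$, we may therefore replace $B$ by $Y$ in both sets of conditions. So $d_j(a)=m_j$ for $|j|\le n$. Both sides vanish at $j=\pm n$, and hence beyond. ∎

*Proof of Theorem 1.1.* By Proposition 4.2, the solutions of type $\lambda$ at $+\infty$ correspond to the points $W\in\Omega_\lambda$. By Proposition 5.3 and Lemma 3.2(a), such a solution has type $(\mu,\nu)$ at $-\infty$ exactly when $Z$ is nilpotent and (5.1) holds. By Lemmas 6.1 and 6.2, this means that $W$ has position $\mu$ at $1$ and position $\nu$ at $\eta$. This proves the bijection.

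Next, let $W$ lie in the closures of the three cells. Then $W\in\Omega_{\lambda'}\cap\Omega_{\mu'}(1)\cap\Omega_{\nu'}(\eta)$ with $\lambda'\subset\lambda$, $\mu'\supset\mu$ and $\nu'\supset\nu$. The Casoratian of $W$ is $x^{n(n-1)/2}$ times a polynomial of degree $|\lambda'|$.

By (6.3), the elements of $W$ vanishing at $q^j,\dots,q^{j+n-1}$ form a space of dimension at least the multiplicity of $j$ in $C(\mu')$. The Casoratian vanishes at $q^j$ to at least that order. The same holds at $\eta q^j$ with $\nu'$. Hence $|\mu'|+|\nu'|\le|\lambda'|$, which forces $(\lambda',\mu',\nu')=(\lambda,\mu,\nu)$.

The intersection of the closures is thus a projective subvariety of the affine cell $\Omega_\lambda$, so it is finite. By Schubert calculus, its positive multiplicities add up to $c^\lambda_{\mu\nu}$. This proves (1) and (2).

Finally, the flags $F_\bullet(1)$ and $F_\bullet(\eta)$ depend algebraically on $(q,\eta)\in\mathbb C^2$. At $(q,\eta)=(1,2)$, our three flags are the osculating flags at the real points $\infty,1,2$. Mukhin, Tarasov and Varchenko [MTV] proved that Schubert varieties of complementary dimensions, for osculating flags at distinct real points, meet transversally. Transversality is a Zariski open condition on $(q,\eta)$, and (3) follows. ∎

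## 7. The connection problem: Tracy–Widom parameters

*Proof of Theorem 1.2.* Take a solution as in the theorem. Put $a=\eta$ for the type $(\varnothing,(1^n))$ and $a=1$ for the type $((1^n),\varnothing)$. By Proposition 4.1, $B$ is nilpotent and $Y$ is invertible. We first show that
$$Av=a'v,\qquad a'=aq^{1-n}. \tag{7.1}$$

Suppose for a moment that the parameters are non-resonant. Consider any solution of the given type at $-\infty$ with invertible $Y$. Proposition 5.1 and Lemmas 3.2(a) and 6.1 give $d_{1-n}(a)=1$. So the left eigenvectors of $A$ for $a,aq^{-1},\dots,aq^{2-n}$ all annihilate $v$. This is (7.1).

In general, we approximate $(\kappa,\theta)$ by non-resonant values. After division of $\hat X,\hat P$ by $\sqrt\kappa$, the phase space is independent of $\kappa$. The local stable manifold depends continuously on the parameters. So at a fixed large negative $t$, our solution is a limit of non-resonant solutions of the same type at $-\infty$.

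The spaces $\mathcal V_k$ vary continuously, and so does the line $\psi_0\ell$. Indeed, this line is spanned by the element of $\mathcal V_0$ with an expansion $z^{\vartheta+\kappa-n\kappa}e^{-\varphi}\sum_{j\ge0} u_jz^{-j}$. The recursion for the $u_j$ divides only by the numbers $j$ and $j+n\kappa$, $j\ge1$, which stay away from zero.

By (3.6), $Y$ is invertible for the approximating solutions. For them, (7.1) says that $[0|5][2|1]$ acts on $\psi_0\ell$ as the scalar $a'$. This property passes to the limit, which proves (7.1).

Put $w_j=wB^jv$. From (3.5) and (7.1), induction gives
$$AB^kv=q^ka'B^kv+(1-q^k)B^{k-1}v+\sum_{j<k}q^{k-1-j}w_jB^{k-1-j}v. \tag{7.2}$$
So the span of the $B^kv$ is invariant under $A$ and $B$. On the quotient, of dimension $m<n$, we have $1-AB=q(1-BA)$. Taking determinants gives $q^m=1$, and hence $m=0$.

Thus $v,Bv,\dots,B^{n-1}v$ is a basis, and $B^nv=0$. Formula (7.2) with $k=n$ yields $w_0=q^{1-n}(q^n-1)$ and $w_j=0$ for $j\ge1$. With $k<n$ it then determines $A$. So $(A,B,\mathbb Cv)$ is unique up to conjugation. By Lemmas 3.2(a) and 3.1, the solution is unique. ∎

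*Proof of Corollary 1.3.* Existence and (1.5) are in [WX, Theorems 1.1 and 1.2]; for $n=3$, existence is in [IP].

Let a solution satisfy (1.4). The rescaled particles converge to distinct limits. By (1.1), their second derivatives in the time $s$ are bounded. Taylor's formula then shows that their first derivatives tend to zero. So $(\hat X,\hat P)$ converges in $\mathcal C_n$ at each end, and the limit must be an equilibrium $o_\lambda$.

At $o_\lambda$, formula (2.3) gives $\operatorname{tr}\hat X^2=\operatorname{tr}\mathsf{ab}=\kappa\sum C(\lambda)$. On the other hand, (1.4) gives
$$\operatorname{tr}\hat X^2=-\kappa\sum h_k^2=-\kappa\, n(n-1)/2.$$
Only $\lambda=(1^n)$ has this sum of contents. The solution therefore has type $((1^n);\varnothing,(1^n))$, and Theorem 1.2 applies. ∎

The same argument shows that the second solution of [IP] is also determined by its asymptotics.

## Appendix A. Parabolic cylinder model

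Consider the system, with $n\times n$ blocks,
$$\chi_y=\begin{pmatrix}y&\alpha\\\beta&-y\end{pmatrix}\chi. \tag{A.1}$$
Its formal solutions behave like $y^{\alpha\beta/2}e^{y^2/2}$ and $y^{-\beta\alpha/2}e^{-y^2/2}$. Possible logarithmic factors do not affect the eigenvalues of the formal monodromy.

Let $\mathcal W_j$, $j\in\mathbb Z/4$, be the space of solutions decaying in $|\arg y-j\pi/2|<\pi/4$. Consecutive spaces are complementary. As in (3.1), the projection along $\mathcal W_j$ sends the normalized basis of $\mathcal W_{j-1}$ to that of $\mathcal W_{j+1}$. Two such steps make a full turn and produce the formal monodromy or its inverse. With projections now referring to the $\mathcal W_j$, we get
$$\operatorname{spec}\,[1|2][3|0]\big|_{\mathcal W_1}=e^{-\pi i\operatorname{spec}\alpha\beta},\qquad\operatorname{spec}\,[0|3][2|1]\big|_{\mathcal W_0}=e^{-\pi i\operatorname{spec}\beta\alpha}. \tag{A.2}$$

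**Lemma A.1.** *Let $u'=(p(r)\sigma_3+\mathcal E(r))u$ on $[r_0,\infty)$, where $p$ is scalar, $\operatorname{Re}p\ge c|p|$ and $\|\mathcal E\|\le c|p|/10$. Every solution $u=(u_1,u_2)$ tending to zero satisfies*
$$|u_1|\le\tfrac12|u_2|,\qquad c\int_{r_0}^\infty|p||u|^2dr\le|u(r_0)|^2.$$
*If $\operatorname{Re}p\le-c|p|$, the same holds with the two blocks interchanged.*

*Proof.* The function $Q=|u_1|^2-|u_2|^2/4$ satisfies $Q'\ge\frac c4|p||u|^2$ and tends to zero. ∎

**Lemma A.2.** *Consider systems $\Psi_y=(y\Sigma+O(1+\varepsilon|y|))\Psi$ that converge locally uniformly, as $\varepsilon\to0$, to a constant conjugate of (A.1). Suppose that the following hold on a ray from $0$, uniformly in $\varepsilon$:*

* *$\Sigma=\rho\,G\sigma_3G^{-1}$, with $G$, $G^{-1}$ and $G_y$ bounded;*
* *$|\rho|\ge c(1+\varepsilon|y|)$;*
* *$\arg(y\rho\,dy)$ stays within $\pi/2-c$ of a fixed multiple of $\pi$.*

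*Then the $n$-dimensional space of solutions decaying on the ray converges to the corresponding $\mathcal W_j$.*

*Proof.* Lemma A.1 applies to $G^{-1}\Psi$ for $|y|\ge r_0$, with $r_0$ independent of $\varepsilon$. Its integral bound passes to the limit by Fatou's lemma. So every limit subspace has dimension $n$ and consists of solutions of the model that are square integrable on the ray. It must be $\mathcal W_j$. ∎

## Appendix B. Parametrization of the asymptotic families

**Lemma B.1.** *Consider $\xi'=H\xi+F(s,\xi)$ near $0\in\mathbb C^{2n}$. Let $F$ be holomorphic in $\xi$ and tend to zero uniformly as $s\to\infty$. Let $H$ be diagonal, with $n$ positive integer eigenvalues and $n$ negative integer eigenvalues $-m_1,\dots,-m_n$.*

*Then the solutions tending to zero are parametrized bijectively and holomorphically by $c\in\mathbb C^n$. For a suitable $C$, the solution $\xi(s,c)$ exists and lies in a prescribed neighborhood of $0$ for $s\ge C\log(2+|c|)$.*

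*Proof.* The contraction principle gives one solution tending to zero. Subtracting it, we obtain $\xi'=H(s)\xi+O(|\xi|^2)$ with $H(s)\to H$. Write $f=O^*(j)$ if $f=O(e^{-rs})$ for every $r<j$.

We use the persistence of exponential dichotomies [Co]. Let $H(s)\to H$ and $r\notin\mathbb Z$. Then $d/ds-H(s)$ has a right inverse on functions $O(e^{-rs})$ on $[s_1,\infty)$, bounded uniformly for large $s_1$. Its kernel in that space has dimension equal to the number of eigenvalues of $H$ below $-r$.

In particular, the homogeneous equation has solutions $y_i=O^*(m_i)$ such that those with $m_i\ge j$ form a basis of the solutions that are $O^*(j)$. Also, a forcing term $O^*(j)$ admits a solution $O^*(j)$.

We can therefore construct recursively a formal solution $\sum_{\alpha\ne0}c^\alpha\xi_\alpha(s)$, with linear part $\sum c_iy_i$ and with $\xi_\alpha=O^*(\alpha\cdot m)$. Let $\bar m=\max m_i$, and keep the terms with $\alpha\cdot m\le\bar m$. For $s\ge C\log(2+|c|)$ with $C$ large, this finite sum is small. Its residual is $O^*(\bar m+1)$, with constants polynomial in $|c|$.

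The contraction principle with weight $e^{(\bar m+1/2)s}$ gives a unique correction. It is holomorphic in $c$ and is $O^*(\bar m+1)$. This defines $\xi(s,c)$.

Changing the $c_i$ with $m_i=j$ by $b_i$ changes $\xi(s,c)$ by $\sum b_iy_i+O^*(j+1)$. This remains true if the $c_i$ with $m_i>j$ change too. Injectivity follows.

Finally, let $\xi$ be any solution tending to zero. The difference $\Delta=\xi-\xi(\cdot,c)$ solves a linear system whose matrix tends to $H$, so $\Delta=O^*(1)$. If $\Delta=O^*(j)$, then $\Delta'-H(s)\Delta=O^*(j+1)$. Hence
$$\Delta=\sum_{m_i=j}b_iy_i+O^*(j+1)$$
for some $b_i$. Adjusting $c$ for $j=1,\dots,\bar m$ in turn gives $\Delta=O^*(\bar m+1)$, which forces $\Delta=0$. ∎

## Appendix C. Rank-one lemma

The following is the $q$-version of a classical argument; see [Gu].

**Lemma C.1.** *Let $Z$ be nilpotent and $ZA-qAZ=vw$, with $q\neq0$, a vector $v$ and a covector $w$. Then $A$ and $Z$ are simultaneously triangularizable. Consequently $w\varpi v=0$ for every word $\varpi$ in $A,Z$.*

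*Proof.* We may assume $Z\ne0$. If $w$ vanishes on $\ker Z$, then $\ker Z$ is $A$-invariant. Otherwise $v\in\operatorname{im}Z$, and $\operatorname{im}Z$ is $A$-invariant. Apply induction to this subspace and to the quotient by it.

In a triangular basis, $Z$ is strictly triangular. So is $vw$, and hence $w\varpi v=\operatorname{tr}(vw\varpi)=0$. ∎
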